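\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Primitive equations with bounded density]{Large global solutions of the nonhomogeneous primitive equations with merely bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The primitive equations describe a viscous fluid in a shallow layer. For constant density, Cao and Titi proved that they have global strong solutions for all data. We consider the three-dimensional equations with variable density and without gravity, and we assume only that the initial density is bounded. We prove local existence, even with vacuum. The solution is unique among all weak solutions of finite energy, although its velocity is only known to be log-Lipschitz. It is global, for arbitrarily large velocities and density jumps, if the density is close enough to its mean in the weak norm $H^{-1}$. Away from vacuum it is global for arbitrary data if the vertical viscosity is large enough.
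\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent In 1992 Lions, Temam and Wang \cite{LTW} began the mathematical study of the primitive equations, the basic model for the large scale motion of the ocean and the atmosphere. These equations govern a viscous fluid whose depth is much smaller than its width. In such a layer the vertical momentum equation reduces to the hydrostatic balance, and the vertical velocity is recovered from incompressibility.

We study the Cauchy problem for their nonhomogeneous version:
\begin{equation}\label{PE}
\begin{cases}
\;\partial_t\rho+\Div(\rho u)=0 & \RR_+\times\TT^3,\\
\;\partial_t(\rho v)+\Div(\rho u\otimes v)-\Delta_Hv-\nu\,\partial_z^2v+\nabla_HP=0 & \RR_+\times\TT^3,\\
\;\partial_zP=0,\qquad \Div u=0 & \RR_+\times\TT^3,\\
\;(\rho,v)_{|t=0}=(\rho_0,v_0) & \TT^3.
\end{cases}
\end{equation}
Here $\TT=\RR/\ZZ$ and $x=(x_H,z)\in\TT^2\times\TT$. The unknowns are the density $\rho\ge0$, the pressure $P$ and the velocity $u=(v,w)$, with horizontal part $v\in\RR^2$ and vertical part $w\in\RR$. The subscript $H$ marks derivatives in $x_H$, and $\Div(a\otimes b)=\partial_j(a_jb)$. The constant $\nu>0$ is the vertical viscosity, and gravity is neglected. We take $\rho$ and $v$ even in $z$ and $w$ odd, which describes the layer $0<z<1/2$ with free-slip walls. Writing $\bar g=\int_\TT g\,\dd z$, we then have
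\begin{equation}\label{w}
w=-\int_0^z\Div_Hv\,\dd z',\qquad \Div_H\bar v=0.
\end{equation}
No regularity is required of $\rho_0$. It may therefore describe several immiscible liquids, drops of any shape, or bubbles of vacuum.

\subsubsection*{Some developments in the theory of the primitive equations}
For constant density, global weak solutions were constructed in \cite{LTW}. Cao and Titi \cite{CT} proved that strong solutions exist globally for every velocity in $H^1$; see also Kobelkov \cite{Ko}. Kukavica and Ziane \cite{KZ} treated a no-slip bottom, and Hieber and Kashiwabara \cite{HK} developed an $L^p$ theory.

Much less is known for variable density. Jiu, Ma and Wang considered the two-dimensional problem with a density-dependent viscosity and a regular density, which may vanish. They obtained local strong solutions in \cite{JMW1}, and global ones in \cite{JMW2} when the initial velocity gradient is small in $L^2$. Recently Fan, Luo, Mao and Wang \cite{FLMW} studied the three-dimensional rotating equations with gravity near stratified states; their local theory requires $H^4$ data and a positive density. For the compressible primitive equations, local strong solutions with regular density are due to Liu and Titi \cite{LiuT}.

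For the nonhomogeneous Navier--Stokes equations, the uniqueness of solutions with bounded density was one of the questions raised by P.-L. Lions \cite{Li}. Danchin and Mucha \cite{DM1} introduced a Lagrangian method which allows jumps. Huang, Paicu and Zhang \cite{HPZ} treated bounded densities near a constant, Paicu, Zhang and Zhang \cite{PZZ} arbitrary bounded densities away from zero, and Danchin and Mucha \cite{DM2} vacuum. Weak-strong uniqueness was studied by Crin-Barat, \v{S}kondri\'c and Violini \cite{CSV}. Large solutions in thin domains go back to Raugel and Sell \cite{RS}; see Liao \cite{Liao} for variable density.

To our knowledge, two questions about \eqref{PE} have remained open, even in dimension two. Is the system well posed when the density is discontinuous? And does it have global strong solutions with large data when the density is not constant? This paper answers the first question, and answers the second in two regimes which allow velocities and density jumps of any size.

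\begin{remark}
Neither of the two known methods applies directly. The argument of Cao and Titi uses that the pressure disappears from the equation for $v-\bar v$. Here the pressure enters through $\rho^{-1}\nabla_HP$, which depends on $z$. The uniqueness proofs in \cite{DM1,HPZ,PZZ,DM2} use a Lipschitz velocity. By \eqref{w}, $\nabla_Hw$ contains two derivatives of $v$, and these are singular integrals of a discontinuous function. So we cannot expect $u$ to be Lipschitz.
\end{remark}

Let $\langle g\rangle$ be the mean value of $g$, and let $H^k_\sigma$ be the space of fields $v\in H^k$ which are even in $z$ and satisfy $\Div_H\bar v=0$. The orthogonal projection onto this constraint is
\[
\PP g=g-\nabla_H\Delta_H^{-1}\Div_H\bar g.
\]
We consider initial data, even in $z$, such that
\begin{equation}\label{data}
0\le\rho_0\le\rho^*,\qquad\langle\rho_0\rangle=1,\qquad v_0\in H^2_\sigma,
\end{equation}
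and such that, for some $g\in L^2$ and some $K$ of arbitrary size,
\begin{equation}\label{comp}
\PP\big(\Delta_Hv_0+\nu\,\partial_z^2v_0+\sqrt{\rho_0}\,g\big)=0,\qquad\|v_0\|_{H^2}+\|g\|_{L^2}\le K.
\end{equation}
The mean density can always be normalized by rescaling time and velocity. Condition \eqref{comp} is the compatibility condition of Choe and Kim \cite{CK}. If $\inf\rho_0>0$, it holds for every $v_0\in H^2_\sigma$.

\begin{definition}\label{weak}
Let $\nabla_\nu=(\nabla_H,\sqrt\nu\,\partial_z)$. A pair $(\rho,v)$, with $w$ given by \eqref{w}, is a weak solution of \eqref{PE} on $[0,T]$ if $\rho\ge0$ is bounded and weakly continuous in time, $v\in L^2_TH^1_\sigma$, $\sqrt\rho\,v\in L^\infty_TL^2$, and the following hold for almost every $t$.
\begin{itemize}
\item[$\rhd$] For all smooth functions $\varphi$ and all smooth fields $\Phi$ with values in $H^1_\sigma$,
\begin{gather*}
\int\rho\,\varphi(t)-\int\rho_0\,\varphi(0)=\int_0^t\!\!\int\rho\,(\partial_t\varphi+u\cdot\nabla\varphi),\\
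\int\rho v\cdot\Phi(t)-\int\rho_0v_0\cdot\Phi(0)=\int_0^t\!\!\int\rho v\cdot(\partial_t\Phi+u\cdot\nabla\Phi)-\nabla_\nu v:\nabla_\nu\Phi.
\end{gather*}
\item[$\rhd$] The energy inequality is satisfied:
\[
\int\rho|v|^2(t)+2\int_0^t\!\!\int|\nabla_\nu v|^2\le\int\rho_0|v_0|^2.
\]
\end{itemize}
\end{definition}

\subsubsection*{The functional framework}
Let $\dot v=\partial_tv+u\cdot\nabla v$. At each time $v$ solves a hydrostatic Stokes problem with right-hand side $-\rho\dot v$. As $\rho$ is only bounded, the best natural information on this term is that it is bounded in space. This makes $\nabla v$, and hence $u$, log-Lipschitz. We therefore look for a solution with $\dot v\in L^1_TL^\infty$, and we reach this bound with a weight in time. Let $\X_T$ be the set of pairs $(\rho,v)$ such that $0\le\rho\le\rho^*$, $\rho$ is weakly continuous in time, and
\[
v\in L^\infty_TH^2_\sigma\cap L^2_TW^{2,6},\qquad\partial_tv\in L^2_TH^1,\qquad t^{\frac14}\dot v\in L^2_T(L^\infty\cap W^{1,3}).
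\]
A solution in $\X_T$ satisfies the momentum equation almost everywhere, in the form $\rho\dot v-\Delta_Hv-\nu\partial_z^2v+\nabla_HP=0$. It is a weak solution with energy equality. We call it global if it belongs to $\X_T$ for every finite $T$.

\begin{theorem}\label{T1}
Let $\nu>0$ and let $(\rho_0,v_0)$ satisfy \eqref{data} and \eqref{comp}. Then \eqref{PE} has a solution in $\X_T$, for some $T>0$ depending only on $\nu$, $\rho^*$ and $K$.
\end{theorem}

\subsubsection*{Global solutions}
Our first global result holds for every viscosity and allows vacuum.

\begin{theorem}\label{T2}
There exist positive constants $\eta=\eta(\nu,\rho^*,K)$ and $c_0=c_0(\nu,\rho^*)$ with the following property. If $(\rho_0,v_0)$ satisfies \eqref{data} and \eqref{comp}, and if
\[
\|\rho_0-1\|_{H^{-1}}\le\eta\qquad\text{or}\qquad\|\nabla v_0\|_{L^2}\le c_0,
\]
then \eqref{PE} has a global solution.
\end{theorem}

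The first alternative restricts neither the size of the velocity nor the oscillation of the density. It covers drops of small total volume and finely mixed liquids, whatever their density ratio. In our second global result nothing is assumed about the shape of the data.

\begin{theorem}\label{T3}
Let $0<\rho_*\le\rho^*$ and $K>0$. There exists $\nu_0=\nu_0(\rho_*,\rho^*,K)$ such that, if $\nu\ge\nu_0$, then \eqref{PE} has a global solution for all data satisfying \eqref{data}, $\rho_0\ge\rho_*$ and $\|v_0\|_{H^2}\le K$.
\end{theorem}

\begin{remark}
A layer of depth $h$ with isotropic viscosity corresponds, after stretching $z$, to $\nu\simeq h^{-2}$. So Theorem \ref{T3} gives global solutions for arbitrary data in a sufficiently thin layer. We do not prove global regularity for all data at a fixed $\nu$. That full analogue of the theorem of Cao and Titi remains open. We also do not treat gravity or a density-dependent viscosity.
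\end{remark}

\subsubsection*{Uniqueness}
All the solutions above are unique, in the largest class we have considered.

\begin{theorem}\label{T4}
Let $(\rho,v)\in\X_T$ solve \eqref{PE}. Then every weak solution on $[0,T]$ with the same initial data coincides with $(\rho,v)$. Moreover $u$ has a unique flow $X$, each $X(t,\cdot)$ is a measure-preserving homeomorphism, and $\rho(t,X(t,y))=\rho_0(y)$ for almost every $y$.
\end{theorem}

In particular, drops and vacuum bubbles neither split nor merge.

The paper is organized as follows. Section \ref{S2} collects some inequalities. In Section \ref{S3} we estimate smooth solutions of a regularized system, independently of the regularity of the density. We use material derivatives as in Hoff \cite{Ho} and time weights as in \cite{PZZ,DM2}. The main point is Proposition \ref{P3}, where a corrected time derivative avoids the loss of a derivative caused by $w$. Section \ref{S4} proves the existence theorems. In Section \ref{S5} we construct the flow and use it to compare densities, and in Section \ref{S6} we prove uniqueness by an argument of Yudovich type \cite{Yu}. Technical proofs are given in two appendices.

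\section{Preliminaries}\label{S2}

\noindent Put $L=\sqrt\nu$. The functions $\rho$, $L^{-1}v$, $L^{-2}w$ and $L^{-2}P$, evaluated at $(t/\nu,x_H/L,z)$, solve \eqref{PE} with $\nu=1$ on
\[
\Omega=(\RR/L\ZZ)^2\times\TT.
\]
From now on we work on $\Omega$ with $\nu=1$. By Galilean invariance we also assume that $\int\rho_0v_0=0$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|_{p,q}$ for that of $L^p_{x_H}(L^q_z)$.

\begin{lemma}\label{LP}
Let $0\le\rho\le\rho^*$ and $\langle\rho\rangle=1$. For $\phi\in H^1$,
\[
\|\phi\|_2\le\|\sqrt\rho\,\phi\|_2+C(\rho^*)(1+L)\|\nabla\phi\|_2,
\]
and the first term on the right may be omitted if $\int\rho\phi=0$.
\end{lemma}
\begin{proof}
Write $\phi=\langle\rho\phi\rangle-\langle\rho\phi'\rangle+\phi'$ with $\phi'=\phi-\langle\phi\rangle$. Then use $|\langle\rho\psi\rangle|^2\le\langle\rho|\psi|^2\rangle$ and the Poincar\'e inequality.
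\end{proof}

Thus all the densities we consider satisfy
\begin{equation}\label{kappa}
\|\phi\|_2\le\kappa\big(\|\sqrt\rho\,\phi\|_2+\|\nabla\phi\|_2\big)
\end{equation}
with $\kappa=\kappa(\rho^*,L)$. If $\rho\ge\rho_*>0$, we can take $\kappa=\rho_*^{-1/2}$, which does not depend on $L$. \emph{Unless otherwise stated, constants depend only on $\rho^*$, $\kappa$ and $\min\{L,1\}$.} This uniformity for large $L$ is needed for Theorem \ref{T3}.

The quantity which controls our solutions is
\[
N(v)=\|v\|_{4,2}+\|\nabla v\|_{4,2}.
\]
The next three lemmas are proved in Appendix \ref{AA}. In them, $\rho$ is as in Lemma \ref{LP}. The first contains anisotropic inequalities of the kind used in \cite{CT}.

\begin{lemma}\label{LA}
Let $v\in H^2_\sigma$ with $\int\rho v=0$, and let $u=(v,w)$. Then
\begin{gather}
\|u\|_{4,\infty}\le CN(v),\qquad\|\nabla u\|_{4,\infty}\le C\big(N(v)+\|\nabla^2v\|_{4,2}\big),\label{A1}\\
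\|v\|_{4,2}^2\le C\|v\|_2\|\nabla v\|_2,\qquad\|\nabla v\|_{4,2}^2\le C\|\nabla v\|_2\|\nabla^2v\|_2.\label{A2}
\end{gather}
\end{lemma}

Let $\Bb=(-\Delta)^{-1}\PP$, where $(-\Delta)^{-1}$ annihilates constants. This symmetric operator solves the hydrostatic Stokes problem.

\begin{lemma}\label{LB}
For $1<p<\infty$, the operators $\PP$ and $\partial_i\partial_j\Bb$ are bounded for the norms $\|\cdot\|_p$ and $\|\cdot\|_{p,2}$.
\end{lemma}

The last lemma is a variant of an inequality of Desjardins \cite{De}. It is needed because of vacuum.

\begin{lemma}\label{LC}
For all $\lambda>0$, $n\ge0$ and $\phi\in H^1$,
\[
n^2\|\rho\phi\|_{4,2}^2\le\lambda\|\phi\|_{H^1}^2+C_\lambda\,n^4\log(e+n)\,\|\sqrt\rho\,\phi\|_2^2.
\]
\end{lemma}

Finally we recall the result of \cite{CT}; see \cite{LT} for the periodic setting.

\begin{theorem}[Cao--Titi]\label{TCT}
Let $V_0\in H^1_\sigma$ have mean zero. For every $T>0$, system \eqref{PE} with $\rho\equiv1$ and initial velocity $V_0$ has a unique solution $V\in C([0,T];H^1_\sigma)\cap L^2_TH^2$ with $\partial_tV\in L^2_TL^2$.
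\end{theorem}

By \eqref{A2}, this solution satisfies $N(V)\in L^4(0,T)$.

\section{Smooth initial data}\label{S3}

\noindent For $0<\ee\le1/2$, let $J_\ee$ be the convolution with a smooth, nonnegative, radial kernel of mass one supported in the ball of radius $\ee$. Following Leray, we regularize the transport field:
\begin{equation}\label{R}
\begin{cases}
\;\partial_t\rho+b\cdot\nabla\rho=0,\qquad b=(b_H,b_3)=J_\ee u,\\
\;\rho\,(\partial_tv+b\cdot\nabla v)-\Delta v+\nabla_HP=0,\qquad\partial_zP=0,
\end{cases}
\end{equation}
where $u=(v,w)$ satisfies \eqref{w}. Throughout this section the data are smooth, $\inf\rho_0>0$, $\int\rho_0v_0=0$, and \eqref{data} and \eqref{comp} hold. System \eqref{R} then has a global smooth solution (Proposition \ref{PB}). None of the constants below depends on $\ee$ or on the smoothness of the data.

The field $b$ is divergence free, and $J_\ee$ increases none of our norms, so every bound on $u$ also holds for $b$. In this section a dot stands for $\partial_t+b\cdot\nabla$, and we set
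\[
f=\dot v,\quad N=N(v),\quad E=\|\nabla v\|_2^2,\quad Y=\|\sqrt\rho\,f\|_2^2,\quad Z=\|f\|_{H^1},\quad S=\|\rho f\|_{4,2}.
\]
The bounds and the mean value of $\rho$ are preserved. Moreover
\begin{equation}\label{cons}
\int\rho v=\int\rho f=\int\rho\dot f=0,\qquad\|\sqrt\rho\,v(t)\|_2^2+2\int_0^tE=\|\sqrt{\rho_0}\,v_0\|_2^2.
\end{equation}
The momentum equation means that
\begin{equation}\label{stokes}
v-\langle v\rangle=-\Bb(\rho f),\qquad\nabla_HP=-(\Id-\PP)(\rho f).
\end{equation}
Hence, by Lemma \ref{LB},
\begin{equation}\label{ell}
\|\nabla^2v\|_2^2+\|\nabla_HP\|_2^2\le\rho^*Y,\qquad\|\nabla^2v\|_{4,2}\le CS,\qquad\|\nabla^2v\|_6\le CZ.
\end{equation}
Together with \eqref{A1} and H\"older's inequality, this gives
\begin{equation}\label{conv}
\|b\cdot\nabla v\|_2\le CN\|\nabla v\|_{4,2},\qquad\|b\cdot\nabla v\|_{H^1}\le CW,\qquad W:=N(N+S).
\end{equation}

\begin{prop}\label{P2}
Suppose that $\int_0^TN^4\,\dd t\le A$. Then
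\[
\sup_{[0,T]}\big(\|v\|_{H^2}^2+Y+\|\nabla_HP\|_2^2\big)+\int_0^T\big(Z^2+\|\partial_tv\|_{H^1}^2+\|v\|_{W^{2,6}}^2\big)\dd t\le C(K,A,T).
\]
\end{prop}

\begin{proof}
Testing the momentum equation with $\partial_tv$ gives $E'+\|\sqrt\rho\,\partial_tv\|_2^2\le\rho^*\|b\cdot\nabla v\|_2^2$. Therefore
\begin{equation}\label{H1}
E'+\tfrac12Y\le2\rho^*\|b\cdot\nabla v\|_2^2\le CN^4.
\end{equation}
By \eqref{cons} and \eqref{kappa}, it follows that $\|v\|_{H^1}\le C(K,A)$ on $[0,T]$. At time $0$, the same test and \eqref{comp} give
\[
\|\sqrt{\rho_0}\,\partial_tv(0)\|_2\le\|g\|_2+\sqrt{\rho^*}\,\|b\cdot\nabla v(0)\|_2,
\]
so that $Y(0)\le C(K)$.

We now differentiate the momentum equation in time:
\begin{equation}\label{dt}
\rho\dot f-\Div(\rho b\otimes f)-\Delta\partial_tv+\nabla_H\partial_tP=0.
\end{equation}
We test it with $\PP f=f-q$. Since $\PP\partial_tv=\partial_tv$ and $\Id-\PP$ acts only on vertical means,
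\[
q=(\Id-\PP)(b\cdot\nabla v)=(\Id-\PP)\Div_H(b_H\otimes v).
\]
Note that $b_3$ does not appear in $q$. We have $\int\nabla\partial_tv:\nabla q=0$ and
\[
\int\rho\dot f\cdot q=\frac{\dd}{\dd t}\int\rho f\cdot q-\int\rho f\cdot(\partial_tq+b\cdot\nabla q).
\]
The two terms containing $b\cdot\nabla q$ cancel. With $\mathcal Y=\frac12Y-\int\rho f\cdot q$, we obtain
\begin{equation}\label{Yid}
\mathcal Y'+\|\nabla f\|_2^2=\int\nabla(b\cdot\nabla v):\nabla f-\int\rho f\cdot(b\cdot\nabla f)-\int\rho f\cdot\partial_tq.
\end{equation}
By \eqref{conv} and \eqref{A1}, the first two integrals are bounded by $CWZ$. For the third, we expand $\partial_t\Div_H(b_H\otimes v)$ and use the Cauchy--Schwarz inequality in $z$ and H\"older's inequality in $x_H$. This yields
\[
\|\partial_tq\|_{4/3,2}\le CN\|\partial_tv\|_{H^1},\qquad\|\partial_tv\|_{H^1}\le Z+CW.
\]
So the right-hand side of \eqref{Yid} is at most $CW(Z+W)$. By \eqref{kappa}, $Z^2\le C(\|\nabla f\|_2^2+Y)$. Using Young's inequality, and then Lemma \ref{LC} for the term $N^2S^2$ in $W^2$, we get
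\[
\mathcal Y'+cZ^2\le CN^4+C\big(1+N^4\log(e+N)\big)Y
\]
for some $c>0$.

In the rest of the proof constants may depend on $K$ and $A$. By \eqref{ell}, $N\le C\|v\|_{H^2}\le C(1+Y)^{1/2}$, and
\[
\|q\|_2\le C\|v\|_6\|\nabla v\|_3\le C\|v\|_{H^1}^{3/2}\|v\|_{H^2}^{1/2}\le C(1+Y)^{1/4}.
\]
Hence $|\int\rho f\cdot q|\le\frac14Y+C_1$. The function $\Theta=\mathcal Y+C_1+e$ then satisfies $\Theta\ge\frac14Y+e$, $\Theta(0)\le C$ and
\[
\Theta'+cZ^2\le C(1+N^4)\,\Theta\log\Theta.
\]
Integrating this inequality bounds $\sup Y$ and $\int_0^TZ^2$. The remaining bounds follow from \eqref{ell} and from $W\le C(1+Z)$.
\end{proof}

We next show that $f$ is bounded in space. Equation \eqref{dt} contains the rough term $\Div(\rho b\otimes f)$, and $\nabla(b\cdot\nabla v)$ already contains $\nabla^2v$. So neither $\partial_tv$ nor $f$ can be estimated in $H^2$. We remove the rough part of $\partial_tv$ and estimate what is left.

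\begin{prop}\label{P3}
Under the assumption of Proposition \ref{P2},
\[
\int_0^T\sqrt t\,\big(\|f\|_\infty+\|\nabla f\|_3\big)^2\dd t\le C(K,A,T,L).
\]
\end{prop}

\begin{proof}
In this proof constants may depend on $K$, $A$, $T$ and $L$. Set $\zeta=-\Bb(\rho\dot f)$. Differentiating \eqref{stokes} in time, we get
\begin{equation}\label{zeta}
\partial_tv-\langle\partial_tv\rangle=\zeta+\Bb\Div(\rho b\otimes f),\qquad\|\nabla^2\zeta\|_2\le C\|\sqrt\rho\,\dot f\|_2.
\end{equation}
Let $Z_1=1+Z$, which is bounded in $L^2(0,T)$. Proposition \ref{P2}, \eqref{w} and the inequality $\|\phi\|_\infty^2\le C\|\phi\|_6\|\phi\|_{W^{1,6}}$ give
\begin{equation}\label{aux}
\begin{gathered}
\|b\|_{H^1}\le C,\qquad\|b\|_\infty+\|\nabla v\|_\infty\le CZ_1^{1/2},\\
\|\partial_tv\|_{H^1}+\|\partial_tb\|_2+\|\dot b\|_2\le CZ_1.
\end{gathered}
\end{equation}
Moreover $\|\rho b\otimes f\|_2\le CNS$ and $S\le\|\rho f\|_2^{1/4}\|\rho f\|_6^{3/4}\le CZ^{3/4}$. By \eqref{zeta} and \eqref{conv}, $\|\nabla f-\nabla\zeta\|_2\le CW\le CZ_1^{3/4}$. Consequently
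\begin{equation}\label{equiv}
\|\nabla\zeta\|_2\le CZ_1,\qquad Z_1\le C\big(1+\|\nabla\zeta\|_2\big).
\end{equation}

We have $\frac12\frac{\dd}{\dd t}\|\nabla\zeta\|_2^2=-\int\rho\dot f\cdot\partial_t\zeta$, and we compute $\partial_t\zeta$ from \eqref{zeta}. The mean value does not contribute, by \eqref{cons}. The symmetry of $\Bb$ then gives
\[
\frac12\frac{\dd}{\dd t}\|\nabla\zeta\|_2^2=-\int\rho\dot f\cdot\partial_t^2v+\int\partial_j\zeta\cdot\partial_t(\rho b_jf).
\]
We insert the identities
\begin{gather*}
\partial_t^2v=\dot f-b\cdot\nabla f-b\cdot\nabla\partial_tv-\partial_tb\cdot\nabla v,\\
\partial_t(\rho b_jf)=\rho\,\dot b_jf+\rho\,b_j\dot f-\partial_k(\rho b_kb_jf),
\end{gather*}
and integrate the last term by parts. The result is
\begin{align*}
\frac12\frac{\dd}{\dd t}\|\nabla\zeta\|_2^2+\|\sqrt\rho\,\dot f\|_2^2={}&\int\rho\dot f\cdot\big(b\cdot\nabla(f+\partial_tv+\zeta)+\partial_tb\cdot\nabla v\big)\\
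&+\int\rho f\cdot\big(\dot b\cdot\nabla\zeta+b_jb_k\,\partial_j\partial_k\zeta\big).
\end{align*}
No derivative falls on $\rho$, and $\partial_tb$ is needed only in $L^2$. By \eqref{aux} and \eqref{equiv}, the first integral is at most $CZ_1^{3/2}\|\sqrt\rho\,\dot f\|_2$. The second is at most
\[
C\|f\|_3\|\dot b\|_2\|\nabla\zeta\|_6+C\|f\|_6\|b\|_6^2\|\nabla^2\zeta\|_2\le CZ_1^2\|\sqrt\rho\,\dot f\|_2.
\]
Thus
\[
\frac{\dd}{\dd t}\|\nabla\zeta\|_2^2+\|\sqrt\rho\,\dot f\|_2^2\le CZ_1^4\le CZ_1^2\big(1+\|\nabla\zeta\|_2^2\big).
\]
We multiply by $t$ and use \eqref{equiv} and Gronwall's lemma. This gives
\begin{equation}\label{wt}
\sup_{[0,T]}tZ_1^2+\int_0^Tt\,\|\sqrt\rho\,\dot f\|_2^2\,\dd t\le C.
\end{equation}

Finally, write $f=\langle\partial_tv\rangle+\zeta+\Bb\Div(\rho b\otimes f)+b\cdot\nabla v$. We estimate each term in $L^\infty\cap W^{1,3}$. The first is bounded by $CZ_1$. By Agmon's inequality and interpolation, the second is bounded by $C\|\nabla\zeta\|_2^{1/2}\|\nabla^2\zeta\|_2^{1/2}$. By Lemma \ref{LB}, the third is bounded, even in $W^{1,6}$, by $C\|b\|_\infty\|f\|_6\le CZ_1^{3/2}$. By \eqref{aux} and \eqref{ell}, the fourth is also bounded by $CZ_1^{3/2}$. Hence
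\[
\big(\|f\|_\infty+\|\nabla f\|_3\big)^2\le CZ_1\|\sqrt\rho\,\dot f\|_2+CZ_1^3,
\]
and the conclusion follows from \eqref{wt} and the bound on $Z_1$ in $L^2(0,T)$.
\end{proof}

The next proposition shows that $N$ has to be controlled only on a fixed time interval.

\begin{prop}\label{P4}
Let $m>0$ satisfy $\|\sqrt{\rho_0}\,v_0\|_2\le m$. There exist positive constants $T_*$, $A_*$ and $\mu$, depending on $m$, such that $\int_{T_*}^\infty N^4\,\dd t\le A_*$. If $E(0)\le\mu$, then $\int_0^\infty N^4\,\dd t\le A_*$.
\end{prop}

\begin{proof}
Let $D=\|\nabla^2v\|_2^2$. By \eqref{conv} and \eqref{A2},
\[
\|b\cdot\nabla v\|_2^2\le C\|v\|_2ED^{1/2}+CED.
\]
So \eqref{H1} and \eqref{ell} give $E'+D/(4\rho^*)\le C_1\|v\|_2^2E^2+C_1ED$. Put $\mu_0=\min\{1,1/(8C_1\rho^*)\}$. As long as $E\le\mu_0$, we have $\|v\|_2\le\kappa(m+1)$ and
\[
E'+\frac{D}{8\rho^*}\le C_2E^2,\qquad C_2=C_1\kappa^2(m+1)^2.
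\]
Recall that $\int_0^\infty E\le m^2$, and let $\mu=\frac12\mu_0e^{-C_2m^2}$. If $E(t_0)\le\mu$, then Gronwall's lemma and continuity show that $E\le\mu_0/2$ for all $t\ge t_0$, and that $\int_{t_0}^\infty D\le C(m)$. Since $N^4\le C(\|v\|_2^2+D)E$, we get $\int_{t_0}^\infty N^4\le A_*$. Such a time $t_0$ exists in $[0,T_*]$ with $T_*=m^2/\mu$.
\end{proof}

\section{Existence of a global solution}\label{S4}

\noindent Let $(\rho_0,v_0)$ satisfy \eqref{data} and \eqref{comp}, with $\int\rho_0v_0=0$. We regularize the data by
\[
\rho_0^\ee=(1-\ee)J_\ee\rho_0+\ee,\qquad v_0^\ee=J_\ee v_0-\langle\rho_0^\ee J_\ee v_0\rangle,\qquad g^\ee=\frac{J_\ee(\sqrt{\rho_0}\,g)}{\sqrt{\rho_0^\ee}}.
\]
The upper and lower bounds of the density are preserved. The Cauchy--Schwarz inequality gives $|J_\ee(\sqrt{\rho_0}\,g)|^2\le J_\ee\rho_0\,J_\ee|g|^2$, so $\|g^\ee\|_2^2\le2\|g\|_2^2$. These data therefore satisfy the assumptions of Section \ref{S3}, with $K$ replaced by $CK$. Let $(\rho^\ee,v^\ee)$ be a corresponding smooth solution of \eqref{R}.

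\begin{lemma}\label{Lcomp}
Fix $L$. Let $(\rho_n,v_n)$ be solutions of \eqref{R} as in Section \ref{S3}, with the same $\rho^*$ and $K$ and with $\ee_n\to0$. Suppose that their initial data converge in $H^{-1}\times L^2$ and that $\int_0^TN(v_n)^4\,\dd t\le A$. Then a subsequence converges to a solution $(\rho,v)\in\X_T$ of \eqref{PE} with the limiting data, and $v_n\to v$ in $C([0,T];W^{1,4})$.
\end{lemma}

\begin{proof}
By Proposition \ref{P2}, $v_n$ is bounded in $L^\infty_TH^2$, $\partial_tv_n$ in $L^2_TH^1$, and $\partial_t\rho_n$ in $L^\infty_TH^{-1}$. By the Ascoli--Arzel\`a theorem, along a subsequence, $v_n\to v$ in $C([0,T];W^{1,4})$ and $\rho_n\to\rho$ in $C([0,T];H^{-1})$. Then $b_n\to u$ in $C([0,T];L^4)$, and $f_n\rightharpoonup\partial_tv+u\cdot\nabla v$ weakly in $L^2_TH^1$. These convergences allow us to pass to the limit in $\rho_nb_n$ and in $\rho_nf_n$. The bounds of Propositions \ref{P2} and \ref{P3} pass to the limit by lower semicontinuity.
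\end{proof}

Take $T_*$ from Proposition \ref{P4}, with $m=CK$. That proposition, Lemma \ref{Lcomp} and a diagonal extraction show that \eqref{PE} has a global solution whenever
\begin{equation}\label{crit}
\liminf_{\ee\to0}\int_0^{T_*}N(v^\ee)^4\,\dd t<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $T_\ee\le1$ be the largest time such that $\int_0^{T_\ee}N(v^\ee)^4\le1$. Proposition \ref{P2} gives $N(v^\ee)\le C(K)$ on $[0,T_\ee]$. Hence $T_\ee\ge\min\{1,C(K)^{-4}\}$, and Lemma \ref{Lcomp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $L$ is fixed. If $\|\nabla v_0\|_2\le1$, then $\|\sqrt{\rho_0^\ee}\,v_0^\ee\|_2\le C$ by Lemma \ref{LP}. So the case of small $\nabla v_0$ follows from the last assertion of Proposition \ref{P4}.

Suppose that no suitable $\eta$ exists. Then there are data $(\rho_{0,n},v_{0,n})$, with the same $\rho^*$ and $K$, such that $\rho_{0,n}\to1$ in $H^{-1}$ and \eqref{crit} fails for each $n$. Choose $\ee_n\le1/n$ so that the corresponding regularized solution $(\rho_n,v_n)$ satisfies $\int_0^{T_*}N(v_n)^4\ge n$. We still have $\rho_n(0)\to1$ in $H^{-1}$. Along a subsequence, $v_n(0)\to V_0$ in $H^1_\sigma$, and $V_0$ has mean zero.

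Let $V$ be given by Theorem \ref{TCT}, and put
\[
A=1+\int_0^{T_*}N(V)^4\,\dd t.
\]
For large $n$ there is $T_n\le T_*$ with $\int_0^{T_n}N(v_n)^4=A$. By Proposition \ref{P2}, $N(v_n)^4\le C_3$ on $[0,T_n]$, with $C_3$ independent of $n$. We may thus assume that $T_n\to T_\infty>0$.

Fix $T<T_\infty$. By Lemma \ref{Lcomp}, a subsequence converges to a solution $(\rho,v)\in\X_T$ with data $(1,V_0)$. Since $u\in L^2_TW^{1,6}$ is divergence free, bounded solutions of the transport equation are unique \cite{DL}. So $\rho\equiv1$, and $v=V$ by Theorem \ref{TCT}. The convergence in $C([0,T];W^{1,4})$ now gives
\[
A\le\int_0^TN(V)^4\,\dd t+C_3(T_\infty-T)\le A-1+C_3(T_\infty-T).
\]
Letting $T\to T_\infty$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $L=\sqrt\nu>16$. In this proof constants depend only on $\rho_*$, $\rho^*$ and $K$. After the rescaling of Section \ref{S2}, the embedding $H^2(\TT^3)\subset L^\infty$ gives
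\[
\|v_0\|_{H^2(\Omega)}\le C,\qquad\|v_0\|_\infty\le C/L.
\]
The same bounds hold for $v_0^\ee$. We take $\kappa=\rho_*^{-1/2}$ and $g=-\Delta v_0/\sqrt{\rho_0}$, so that $T_*\le C$. We drop the index $\ee$. Let $T\le T_*$ be the largest time such that $\int_0^TN^4\le1$. By Proposition \ref{P2},
\begin{equation}\label{unif}
\|v\|_{H^2}+\|\nabla_HP\|_2\le C\qquad\text{on }[0,T].
\end{equation}
We show that the energy, which is not small, stays spread over a large region.

Let $\chi_0$ be a smooth function on $\RR^2$ with $0\le\chi_0\le1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For a horizontal point $a$, set
\[
\chi=\frac1n\sum_{j=1}^n\chi_j,\qquad\chi_j(x_H)=\chi_0\big(2^{-j}(x_H-a)\big),\qquad n=\big\lfloor\tfrac12\log_2L\big\rfloor.
\]
The support of $\chi$ has radius at most $2\sqrt L<L/2$. The gradients $\nabla\chi_j$ are supported in the non-overlapping annuli $\Gamma_j=\{2^j\le|x_H-a|\le2^{j+1}\}$, so $|\nabla\chi|\le C/n$. Testing \eqref{R} with $\chi v$ gives
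\[
\frac12\frac{\dd}{\dd t}\int\chi\rho|v|^2\le\frac12\int\rho|v|^2\,b_H\cdot\nabla_H\chi-\int(\nabla_H\chi\cdot\nabla_Hv)\cdot v-\int\chi\,\nabla_HP\cdot\bar v.
\]
By \eqref{unif}, the first two terms on the right are bounded by $C/n$. Let $P_j$ be the mean of $P$ on $\Gamma_j$. Since $\Div_H\bar v=0$, the Poincar\'e inequality on $\Gamma_j$ gives
\[
\Big|\int\chi_j\nabla_HP\cdot\bar v\Big|=\Big|\int(P-P_j)\,\bar v\cdot\nabla_H\chi_j\Big|\le C\|\nabla_HP\|_{L^2(\Gamma_j)}\|\bar v\|_{L^2(\Gamma_j)}.
\]
Summing over $j$ and using the Cauchy--Schwarz inequality, we see that the pressure term is also bounded by $C/n$. Thus, on the cylinder $Q_a=B(a,1)\times\TT$ and for $t\le T$,
\[
\|v(t)\|_{L^2(Q_a)}^2\le C\Big(\frac{4^n}{L^2}+\frac1n\Big)\le\frac{C}{\log L}.
\]
By interpolation and \eqref{unif},
\[
\|v\|_{W^{1,4}(Q_a)}^4\le C\|v\|_{L^2(Q_a)}^{1/2}\|v\|_{H^2(Q_a)}^{7/2}\le C(\log L)^{-1/4}\|v\|_{H^2(Q_a)}^2.
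\]
We sum over a covering of $\Omega$ by such cylinders with bounded overlap, and obtain $N^4\le C(\log L)^{-1/4}$ on $[0,T]$. If $L$ is large enough, then $\int_0^TN^4\le1/2$. This forces $T=T_*$, and \eqref{crit} holds.
\end{proof}

\section{Lagrangian coordinates}\label{S5}

\noindent From now on $L$ is fixed, and constants may depend on the solutions under consideration. Let $(\rho,v)\in\X_T$ solve \eqref{PE}, and put $\beta=\|\dot v\|_\infty+\|\nabla\dot v\|_3$. Thus $\sqrt t\,\beta^2\in L^1(0,T)$.

\begin{lemma}\label{Llog}
For almost every $t$, all $x,x'\in\RR^3$ and all $\Lambda\ge1$,
\begin{equation}\label{LL}
|u(t,x)-u(t,x')|\le\ell(t)\big(\Lambda|x-x'|+e^{-\Lambda}\big),
\end{equation}
where $\ell=C\beta$. Moreover $\int_0^t\ell\le Ct^{1/4}$.
\end{lemma}
\begin{proof}
We have $v-\langle v\rangle=-\Bb(\rho\dot v)$. On each Littlewood--Paley block $\Delta_j$, the operators $\PP$ and $\nabla^2(-\Delta)^{-1}$ are bounded on $L^\infty$, uniformly in $j$ (see \cite{BCD}). Hence $\|\Delta_j\nabla^2v\|_\infty\le C\beta$ and $\|\Delta_j\nabla v\|_\infty\le C2^{-j}\beta$. We use the first bound for $2^j\le e^\Lambda$ and the second for the other blocks. This shows that $\nabla v$ satisfies \eqref{LL} and that $\|\nabla v\|_\infty\le C\beta$. By \eqref{w}, $u$ satisfies \eqref{LL} as well. The last assertion follows from the Cauchy--Schwarz inequality.
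\end{proof}

Optimizing in $\Lambda$, we see that $u$ is log-Lipschitz with a constant which is integrable in time. By Osgood's theorem it has a unique flow $X$, and each $X(t,\cdot)$ is a homeomorphism.

A weak solution need not have a flow. We replace it by Ambrosio's superposition principle \cite[Theorem 8.2.1]{AGS}, in the following form. Let $\rho_1\ge0$ be a bounded, weakly continuous solution of $\partial_t\rho_1+\Div(\rho_1u_1)=0$ with $u_1\in L^2_TL^2$. Then there is a finite positive measure $\pi$ on the set of absolutely continuous integral curves $\gamma$ of $u_1$ such that, for all $t$,
\[
\int\phi(\gamma(t))\,\dd\pi(\gamma)=\int\rho_1(t)\,\phi\,\dd x.
\]
We apply this with $u_1=u$, first to the density $1$ and then to $\rho$. It follows that $X(t,\cdot)$ preserves the Lebesgue measure and that $\rho(t,X(t,y))=\rho_0(y)$. This proves the second part of Theorem \ref{T4}.

Now let $(\rho_1,v_1)$ be a weak solution with the same initial data, and let $\pi$ be a measure associated with it. We lift the curves to $\RR^3$ and set
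\[
\delta v=v_1-v,\qquad\delta u=u_1-u,\qquad d(t)^2=\int\big|\gamma(t)-X(t,\gamma(0))\big|^2\dd\pi(\gamma).
\]
Both velocities belong to $L^2_TL^2$, so $d(t)^2\le Ct$. The next lemma uses the idea of Loeper \cite{Lo} that a transport distance between bounded densities controls their difference in $H^{-1}$. We prove it with the maximal function, as in Crippa and De Lellis \cite{CDL}.

\begin{lemma}\label{Ld}
For every $\phi\in H^1$,
\begin{equation}\label{d1}
\Big|\int(\rho_1-\rho)(t)\,\phi\Big|\le C\,d(t)\,\|\nabla\phi\|_2.
\end{equation}
Suppose that $t_0\ge0$ and that $\delta v=0$ almost everywhere on $(0,t_0)\times\Omega$. Then $d=0$ on $[0,t_0]$ and, for $t\ge t_0$ and $\Lambda\ge1$,
\begin{equation}\label{d2}
d(t)\le\int_{t_0}^t\big(C\|\delta v\|_{H^1}+\Lambda\,\ell\,d+C\ell\,e^{-\Lambda}\big)\dd s.
\end{equation}
\end{lemma}
\begin{proof}
The images of $\pi$ under $\gamma\mapsto\gamma(t)$ and $\gamma\mapsto X(t,\gamma(0))$ are $\rho_1(t)\,\dd x$ and $\rho(t)\,\dd x$, and both densities are bounded. If $\mathcal M$ denotes the maximal operator, then outside a null set
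\[
|\phi(x)-\phi(x')|\le C|x-x'|\big(\mathcal M|\nabla\phi|(x)+\mathcal M|\nabla\phi|(x')\big).
\]
Integrating against $\pi$ and using the $L^2$ bound for $\mathcal M$, we get \eqref{d1}.

On $[0,t_0]$, $\pi$-almost every $\gamma$ is an integral curve of $u$, so $d=0$ there. For later times, the derivative of $\gamma(t)-X(t,\gamma(0))$ is
\[
\delta u(t,\gamma(t))+u(t,\gamma(t))-u\big(t,X(t,\gamma(0))\big).
\]
We apply \eqref{LL} and Minkowski's inequality in $L^2(\pi)$. Since $\|\delta u\|_2\le C\|\delta v\|_{H^1}$ by \eqref{w}, this gives \eqref{d2}.
\end{proof}

\section{Uniqueness}\label{S6}

\noindent We complete the proof of Theorem \ref{T4}, with the notation of Section \ref{S5}. We begin with a relative energy inequality, as in \cite{CSV}.

We have $v\in L^2_TC^1\cap C([0,T]\times\Omega)$ and $\partial_tv\in L^2_TH^1$. By mollification, we may therefore take $\Phi=v$ and $\varphi=|v|^2/2$ in Definition \ref{weak} for $(\rho_1,v_1)$. Set $\mathcal E=\|\sqrt{\rho_1}\,\delta v\|_2^2$. Combining the two identities with the energy inequality, we get for almost every $t$
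\[
\frac12\mathcal E(t)+\int_0^t\!\!\int\nabla v_1:\nabla\delta v\le-\int_0^t\!\!\int\rho_1\,(\dot v+\delta u\cdot\nabla v)\cdot\delta v.
\]
The equation for $v$ gives $\int\nabla v:\nabla\delta v=-\int\rho\,\dot v\cdot\delta v$. Hence
\[
\frac12\mathcal E(t)+\int_0^t\|\nabla\delta v\|_2^2\le-\int_0^t\!\!\int(\rho_1-\rho)\,\dot v\cdot\delta v-\int_0^t\!\!\int\rho_1\,(\delta u\cdot\nabla v)\cdot\delta v.
\]

\noindent\textit{Bound for the first term.} By \eqref{d1} and the embedding $H^1\subset L^6$,
\[
\Big|\int(\rho_1-\rho)\,\dot v\cdot\delta v\Big|\le C\,d\,\|\nabla(\dot v\cdot\delta v)\|_2\le C\beta\,d\,\|\delta v\|_{H^1}.
\]

\noindent\textit{Bound for the second term.} By \eqref{w},
\[
\Big|\int\rho_1(\delta u\cdot\nabla v)\cdot\delta v\Big|\le C\|\nabla v\|_\infty\,\mathcal E^{1/2}\,\|\delta v\|_{H^1}.
\]

Let $t_0\ge0$ be the largest time such that $\delta v=0$ almost everywhere on $(0,t_0)\times\Omega$, and suppose that $t_0<T$. Lemma \ref{LP}, applied to $\rho_1$, and Young's inequality give, for almost every $t>t_0$,
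\begin{equation}\label{rel}
\mathcal E(t)+\int_{t_0}^t\|\delta v\|_{H^1}^2\,\dd s\le C\int_{t_0}^t\big((1+\|\nabla v\|_\infty^2)\,\mathcal E+\beta^2d^2\big)\dd s.
\end{equation}
The right-hand side is finite because $d(s)^2\le Cs$.

For $\Lambda\ge1$ we introduce
\[
\omega(t)=\exp\Big(-\Lambda\int_{t_0}^t\ell\,\dd s\Big),\qquad H(t)=\int_{t_0}^t\omega^2\|\delta v\|_{H^1}^2\,\dd s.
\]
The constants below do not depend on $\Lambda$. Gronwall's lemma applied to \eqref{d2} gives
\[
\omega(t)\,d(t)\le C\int_{t_0}^t\omega\,\big(\|\delta v\|_{H^1}+\ell\,e^{-\Lambda}\big)\dd s.
\]
Since $\int_0^t\ell\le Ct^{1/4}$, it follows that
\begin{equation}\label{dw}
\omega(t)^2d(t)^2\le C\sqrt t\,\big(H(t)+e^{-2\Lambda}\big).
\end{equation}
We integrate \eqref{rel} against the positive measure $-\dd(\omega^2)$ on $(t_0,t)$, and add $\omega(t)^2$ times \eqref{rel} at time $t$. This inserts the weight $\omega^2$ in both time integrals. Using \eqref{dw}, we obtain
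\[
\omega^2\mathcal E(t)+H(t)\le C\int_{t_0}^t\big(1+\|\nabla v\|_\infty^2+\sqrt s\,\beta^2\big)\big(\omega^2\mathcal E+H+e^{-2\Lambda}\big)\dd s.
\]
The first factor is integrable by the definition of $\X_T$. So Gronwall's lemma gives $H\le Ce^{-2\Lambda}$, and therefore
\[
\int_{t_0}^t\|\delta v\|_{H^1}^2\,\dd s\le C\exp\Big(-2\Lambda\Big(1-\int_{t_0}^t\ell\,\dd s\Big)\Big).
\]
Choose $t>t_0$ with $\int_{t_0}^t\ell<1$, and let $\Lambda\to\infty$. Then $\delta v=0$ on $(t_0,t)$, which contradicts the definition of $t_0$. Hence $v_1=v$ on $(0,T)$, and Lemma \ref{Ld} gives $d=0$ and $\rho_1=\rho$. This completes the proof of Theorem \ref{T4}.\qed

\appendix

\section{Estimates}\label{AA}

\noindent For $\phi\in H^1(\Omega)$, the function $F(x_H)=\|\phi(x_H,\cdot)\|_{L^2_z}$ satisfies $\|\nabla_HF\|_{L^2}\le\|\nabla\phi\|_2$. The two-dimensional Ladyzhenskaya and Sobolev inequalities, applied to $F$, give
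\begin{equation}\label{2d}
\|\phi\|_{4,2}^2\le C\|\phi\|_2\big(\|\nabla\phi\|_2+L^{-1}\|\phi\|_2\big),\qquad\|\phi\|_{p,2}\le C\sqrt p\,\|\phi\|_{H^1}\quad(2\le p<\infty).
\end{equation}

\begin{proof}[Proof of Lemma \ref{LA}]
On each vertical line we have $\|\phi\|_{L^\infty_z}\le\|\phi\|_{L^2_z}+\|\partial_z\phi\|_{L^2_z}$. By \eqref{w}, we also have $\|w\|_{L^\infty_z}\le C\|\nabla v\|_{L^2_z}$, $\|\nabla_Hw\|_{L^\infty_z}\le C\|\nabla^2v\|_{L^2_z}$ and $\partial_zw=-\Div_Hv$. Taking $L^4$ norms in $x_H$ gives \eqref{A1}.

For \eqref{A2} we use the first inequality in \eqref{2d}. Its last term satisfies $L^{-1}\|\phi\|_2\le C\|\nabla\phi\|_2$, by Lemma \ref{LP} when $\phi=v$ and by the Poincar\'e inequality when $\phi=\nabla v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LB}]
The operator $\Id-\PP$ is the vertical mean followed by two horizontal Riesz transforms, so it is bounded for both norms. The operator $\partial_i\partial_j(-\Delta)^{-1}$ is bounded on $L^p$ by the Calder\'on--Zygmund theorem. For the mixed norm, regard it as a multiplier in the horizontal frequency $k$, with values in the diagonal operators on $\ell^2(\ZZ)$. Its entries are $-\xi_i\xi_j/|\xi|^2$ with $\xi=(k,2\pi n)$, and their derivatives of order $\alpha$ in $k$ are bounded by $C_\alpha|k|^{-|\alpha|}$, uniformly in $n$. The Hilbert space valued Mikhlin theorem \cite{BCP} and transference to the torus give the bound. These conditions are invariant under dilations of $k$, so the bound does not depend on $L$.
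\end{proof}

\begin{proof}[Proof of Lemma \ref{LC}]
We may assume that $\|\sqrt\rho\,\phi\|_2=1$. Put $r=\|\phi\|_{H^1}$. For $0<\sigma\le1$ and $p=2+2/\sigma$, H\"older's inequality in $x_H$ and \eqref{2d} give
\[
\|\rho\phi\|_{4,2}^4\le\|\rho\phi\|_2^{2-2\sigma}\|\rho\phi\|_{p,2}^{2+2\sigma}\le C\sigma^{-1-\sigma}r^{2+2\sigma}.
\]
The choice $\sigma=1/\log(e+r)$ yields $n^2\|\rho\phi\|_{4,2}^2\le Cn^2r\log^{1/2}(e+r)$.

If $r\ge n^4+R$, with $R$ large in terms of $\lambda$, this is at most $Cr^{3/2}\log^{1/2}(e+r)\le\lambda r^2$. Otherwise $\log(e+r)\le C_\lambda\log(e+n)$, and Young's inequality concludes the proof.
\end{proof}

\section{Solvability of the regularized system}

\begin{prop}\label{PB}
Let $\rho_0>0$ and $v_0\in H^2_\sigma$ be smooth and even in $z$. Then \eqref{R} has a smooth solution on $[0,\infty)\times\Omega$, with $\rho$ and $v$ even in $z$.
\end{prop}

\begin{proof}
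We use the semi-Galerkin method. We look for $v$ in the space of trigonometric polynomials of degree at most $n$ in $H^1_\sigma$, project the momentum equation onto this space, and solve the transport equation by characteristics. Since $\rho\ge\inf\rho_0$, the contraction principle gives a local solution. The energy identity bounds $\|v\|_2$, so this solution is global. It also bounds all the spatial derivatives of $b=J_\ee u$, and hence those of $\rho$ and $\partial_t\rho$, on each $[0,T]$ and uniformly in $n$.

Testing with $(-1)^{|\alpha|}\partial^{2\alpha}\partial_tv$ and summing over $|\alpha|=k$, we get
\[
\frac{\dd}{\dd t}\sum_{|\alpha|=k}\|\nabla\partial^\alpha v\|_2^2+\sum_{|\alpha|=k}\|\sqrt\rho\,\partial^\alpha\partial_tv\|_2^2\le C_k\big(\|v\|_{H^{k+1}}^2+\|\partial_tv\|_{H^{k-1}}^2\big),
\]
where the last term is absent for $k=0$. By induction on $k$, $v$ is bounded in $L^\infty_TH^{k+1}$ and $\partial_tv$ in $L^2_TH^k$. Letting $n\to\infty$, we obtain a solution of \eqref{R} which is smooth in space.

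On the range of $\PP$, the operator $\PP\rho\,\PP$ is coercive in $L^2$. Commuting it with derivatives shows that it is invertible in every $H^k$. Hence
\[
\partial_tv=(\PP\rho\,\PP)^{-1}\big(\Delta v-\PP(\rho\,b\cdot\nabla v)\big).
\]
This formula and the transport equation give smoothness in time by induction.
\end{proof}

\end{document}
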